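\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\BC}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fii}{\mathfrak i}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ot}{\otimes}

\begin{document}

\title{chiral quantization of poisson-lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

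\maketitle

\begin{abstract}
We prove that the jet group of every simply connected finite-dimensional complex Poisson-Lie group can be quantized to a vertex bialgebra.
\end{abstract}

\section{introduction and statement of results}

\subsection{ }
\label{intro-1}
A simply connected complex Poisson-Lie group $G$ is determined by its Lie bialgebra $\fg$. Equivalently, it is determined by a Manin triple: a Lie algebra $\fd=\fg\oplus\fg^*$ with a nondegenerate invariant symmetric form, for which the two summands are Lagrangian subalgebras, see \cite{LW}. Etingof and Kazhdan \cite{EK1} showed that every Lie bialgebra can be quantized. This paper deals with the same problem when associative algebras are replaced with vertex algebras.

Let $G$ be a finite-dimensional Poisson-Lie group of one of two kinds:

(a) a simply connected complex Lie group, in which case $\BC[G]$ denotes the algebra of matrix coefficients of finite-dimensional representations;

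(b) a connected affine algebraic group without nontrivial characters, for example a semisimple or a unipotent one, in which case $\BC[G]$ denotes the algebra of regular functions.

Every finite-dimensional complex Lie bialgebra occurs in (a).

The jet group $J_\infty G=G[[t]]$ is the semidirect product of $G$ and a pro-unipotent group. Let $\BC[J_\infty G]$ be the tensor product of $\BC[G]$ and the polynomial functions on the second factor. This is a graded differential bialgebra, generated as a differential algebra by its weight $0$ component $\BC[G]$. The rule
\begin{equation}
\label{jet-bracket}
\{f_\lambda f'\}=\{f,f'\},\qquad f,f'\in\BC[G],
\end{equation}
makes it a coisson (that is, vertex Poisson) algebra, and the comultiplication is a coisson morphism. In the terminology of Linshaw and Malikov \cite{LM}, $J_\infty G$ is a {\em coisson-Lie group}.

\subsection{ }
\label{intro-2}
Recall that a {\em vertex bialgebra} is a counital coalgebra in the monoidal category of vertex algebras, \cite[3.4.16]{BD}. By a {\em quantization} of $J_\infty G$ we mean a topologically free $\BC[[\hbar]]$-module $H$ with compatible structures of a vertex bialgebra over $\BC[\hbar]/(\hbar^n)$ on the quotients $H/\hbar^nH$, such that

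(i) $H/\hbar H=\BC[J_\infty G]$ as a vertex bialgebra, and

(ii) the bracket $\hbar^{-1}[a_\lambda b]$ mod $\hbar$ is given by (\ref{jet-bracket}).

Jet groups appear in \cite{LM} as the basic examples of coisson-Lie groups, but the group quantized there is another one, the Khesin-Zakharevich group of pseudo-differential symbols. Our main result is that all of the basic examples can be quantized too.

\begin{thm}
\label{main}
For every Poisson-Lie group $G$ as in sect.~\ref{intro-1}, the jet group $J_\infty G$ has a quantization. It can be chosen homogeneous, with $\hbar$ of weight $-1$.
\end{thm}

\subsection{ }
\label{intro-3}
We deduce Theorem~\ref{main} from a result about Yangians, which is of independent interest.

Let $\kk=\BC[\hbar]$, $\deg\hbar=1$. Tensor products of $\kk$-modules are taken over $\kk$, and all gradings are bounded below. Hence a homogeneous map of free graded $\kk$-modules is an isomorphism as soon as it is one modulo $\hbar$.

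A {\em metric} Lie algebra is a finite-dimensional complex Lie algebra $\fd$ with a nondegenerate invariant symmetric form. Let $\Omega\in\fd\ot\fd$ be the inverse of the form. Put $\deg t=\deg z=1$ and
\[
r(z)=\frac{\Omega}{z+t_1-t_2}\in(\fd[t]\ot\fd[t])[[z^{-1}]].
\]
By a {\em Yangian} of $\fd$ we mean the following data:

$\bullet$ a graded Hopf algebra $Y$, free over $\kk$, with $Y/\hbar Y=U(\fd[t])$;

$\bullet$ a derivation $T$ of degree $-1$ that is also a coderivation and lifts $d/dt$; we write $\tau_z=e^{zT}$;

$\bullet$ a series $R(z)\in(Y\ot Y)[[z^{-1}]]$, homogeneous of degree $0$, such that
\begin{align}
&R(z)\equiv1+\hbar\, r(z)\mod\hbar^2,\tag{R1}\\
&(\Delta\ot1)R=R_{13}R_{23},\qquad(1\ot\Delta)R=R_{13}R_{12},\tag{R2}\\
&R(z)\cdot(\tau_z\ot1)\Delta(a)=(\tau_z\ot1)\Delta^{\op}(a)\cdot R(z),\tag{R3}\\
&(T\ot1)R=dR/dz=-(1\ot T)R,\tag{R4}\\
&R_{21}(-z)=R(z)^{-1}.\tag{R5}
\end{align}

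Let $\fl\subset\fd$ be a Lagrangian subalgebra. A {\em quantization of $\fl$ in $Y$} is a quotient $M=Y/\cJ$ by a graded $T$-stable left ideal, such that

$\bullet$ $M$ is free over $\kk$, and $M/\hbar M=U(\fd[t])/U(\fd[t])\fl[t]$;

$\bullet$ $\cJ$ is a coideal, so that $M$ is a coalgebra in the category of $Y$-modules;

$\bullet$ the image $1_M$ of $1$ satisfies
\begin{equation}
\label{lagr}
R(z)(1_M\ot1_M)=1_M\ot1_M.
\end{equation}

\begin{thm}
\label{lagr-thm}
Every metric Lie algebra has a Yangian in which all of its Lagrangian subalgebras can be quantized.
\end{thm}

\subsection{ }
\label{intro-4}
Theorem~\ref{main} does not follow by applying the universal formulas of \cite{EK1,EK2} to the loop algebra, since they would contain products of delta-functions. The physics of Yangians, where an anomaly appears at two loops \cite{CWY}, suggests that this difficulty is a real one.

We get around it by using finite-dimensionality. A metric Lie algebra is the sum of a semisimple one and one that carries a filtration with three steps. On the second summand each power of $\hbar$ raises the filtration, so almost all obstructions vanish for lack of room, and the remaining few vanish by parity. On the semisimple summand there is no such bound, but there Lagrangian subalgebras are built from parabolic and diagonal ones, and these can be quantized inside Drinfeld's Yangian. This gives Theorem~\ref{lagr-thm}, which is proved in sect.~\ref{sec-lagr}. In sect.~\ref{sec-main} we assemble a vertex bialgebra from the quantizations of $\fg$ and $\fg^*$. The poles of its operator product are those of $R(z)$.

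\subsection{ }
\label{intro-5}
The closest earlier results known to us treat particular families: the Khesin-Zakharevich group \cite{LM}, its matrix extensions \cite{GRZ}, and the chiral extension of the cotangent Yangian \cite{Z}. Fang and Ikeda \cite{FI} define quantizations of Lie conformal bialgebras, working with enveloping algebras rather than algebras of functions. Quantization of coisson algebras without a comultiplication is studied in \cite{BD,BN}.

Several of our tools are borrowed. The nerve construction of sect.~\ref{product} is \v Severa's \cite{S}, with a meromorphic $R$-matrix in place of a braiding. The use of such an $R$-matrix to define operator products goes back to \cite{EK5}. Quantization of pseudotriangular structures is the subject of \cite{EK3}, and the Yangians of cotangent Lie algebras were constructed in \cite{AN}; we build the Yangians we need directly, in order to control the filtration. The parity argument is in the spirit of \cite{D3}. The structure theory in sect.~\ref{structure} follows familiar lines, cf. \cite{Bor,De}.

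We make no claim about infinite-dimensional groups, about functoriality in $G$, or about a chiral antipode.

\section{proof of theorem~\ref{lagr-thm}}
\label{sec-lagr}

\subsection{ }
\label{structure}
A {\em short filtration} of a metric Lie algebra $\fe$ is a chain
\[
\fe=F^0\supset F^1\supset F^2\supset F^3=0,\qquad [F^i,F^j]\subset F^{i+j},\qquad (F^1)^\perp=F^2.
\]
Then $\Omega\in F^2(\fe\ot\fe)$. An abelian metric Lie algebra will always be filtered by $F^1=\fe$, $F^2=0$.

\begin{lem}
\label{split}
Every metric Lie algebra is an orthogonal sum of ideals $\fs\oplus\fe$, where $\fs$ is semisimple and $\fe$ has a short filtration.
\end{lem}

{\em Proof.} Isotropic ideals are abelian. Therefore a simple ideal is nondegenerate and splits off. It remains to treat an algebra $\fe$ without simple ideals.

Let $\fii\subset\fe$ be a maximal isotropic ideal. By invariance, $[\fii,\fii^\perp]=0$. The $\fe$-module $\fii^\perp/\fii$ has no nonzero isotropic submodules, so it is an orthogonal sum of irreducible ones. Each summand is a Lie algebra without proper nonzero characteristic ideals, and so it is abelian or simple. The preimage of a simple summand would be an ideal of $\fe$ and a central extension of that summand. Its derived algebra would be a simple ideal of $\fe$. Hence $\fii^\perp/\fii$ is abelian, and we take $F^1=\fii^\perp$, $F^2=\fii$. $\qed$

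For a parabolic subalgebra $\fp\subset\fs$ we write $\fp=\fm\oplus\fn$ for a Levi decomposition, and $\fm=\fm'\oplus\fz$ with $\fm'$ semisimple and $\fz$ central. Call a Lagrangian subalgebra of $\fm'$ {\em diagonal} if the simple ideals of $\fm'$ are grouped in pairs, and the subalgebra is a sum of graphs of isomorphisms, one for each pair. These isomorphisms necessarily change the sign of the form.

\begin{lem}
\label{lagr-structure}
For every Lagrangian subalgebra $\fl\subset\fs\oplus\fe$ there is a parabolic $\fp\subset\fs$ such that
\[
\fl=\fn\oplus\fl_1\oplus\fl_2,
\]
where $\fl_1\subset\fm'$ is diagonal and $\fl_2\subset\fz\oplus\fe$ is a Lagrangian subalgebra.
\end{lem}

{\em Proof.} Let $\fp$ be minimal among the parabolic subalgebras of $\fs$, including $\fs$ itself, that contain the projection of $\fl$. Then $\fl\supset(\fp\oplus\fe)^\perp=\fn$, and $\fl/\fn$ is Lagrangian in $\fm'\oplus(\fz\oplus\fe)$. Let $\fl_1$ and $\fl_2$ be its projections to the two summands. They are coisotropic, and $\fl/\fn$ defines an isomorphism of Lie algebras
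\[
\fq:=\fl_1/\fl_1^\perp\simeq\fl_2/\fl_2^\perp.
\]
The subalgebra $\fl_1$ lies in no proper parabolic of $\fm'$. By Morozov's theorem \cite[VIII, \S10]{Bou} it is semisimple, and therefore so is $\fq$.

The image of the nilpotent ideal $\fl_2\cap F^1$ in $\fq$ is then zero, that is, $\fl_2\cap F^1\subset\fl_2^\perp$. Taking orthogonal complements gives $\fl_2\subset\fl_2^\perp+F^2$. Hence $\fl_2=\fl_2^\perp+(\fl_2\cap F^2)=\fl_2^\perp$. Thus $\fq=0$, both $\fl_i$ are Lagrangian, and $\fl/\fn=\fl_1\oplus\fl_2$.

Now $\fm'\simeq\fl_1\oplus\fl_1^*$ as an $\fl_1$-module. For a simple ideal $\fa\subset\fl_1$, let $\fm_\fa\simeq\fa\oplus\fa$ be the corresponding isotypic component. Comparing isotypic types shows that the $\fm_\fa$ are ideals of $\fm'$. None of them is simple, because the Killing form of a simple Lie algebra does not vanish on a simple subalgebra. So $\fm_\fa$ has two simple factors, and $\fa$ projects isomorphically onto each. $\qed$

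\subsection{ }
\label{short-yangian}
We use the following standard fact, see \cite[\S2]{D3}. Consider the reduced cobar complex of the coalgebra $\Sym V$, whose first differential is
\[
du=\Delta u-u\ot1-1\ot u.
\]
Its $q$-th cohomology is $\Lambda^qV$. The class of a cocycle is obtained by projecting to $V^{\ot q}$ and antisymmetrizing. The complex retracts onto its cohomology by a homotopy that is functorial in $V$. All primitives below are chosen by means of this homotopy. They therefore inherit homogeneity, filtration degree and compatibility with $T$.

Let $\fe$ have a short filtration. Extend the filtration multiplicatively to $\Sym(\fe[t])$ and its tensor powers. Then
\begin{equation}
\label{no-room}
F^{2q+1}\big(\fe[t]^{\ot q}\big)=0.
\end{equation}
Call a series of maps $\sum\hbar^nf_n$ {\em filtered} if $f_n$ raises the filtration by $2n$. Likewise, a series of elements is filtered if its $n$-th coefficient lies in $F^{2n}$. Compositions of filtered series are filtered.

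Call a Yangian of $\fe$ {\em short} if it has the following properties:

$\bullet$ $Y=\Sym(\fe[t])[\hbar]$ with the obvious grading, unit, counit and $T$, and modulo $\hbar$ this identification is the symmetrization map;

$\bullet$ the product, the coproduct and $R$ are filtered;

$\bullet$ the map $\iota:\hbar\mapsto-\hbar$ preserves the product and turns $\Delta$ into $\Delta^{\op}$;

$\bullet$ $R\equiv e^{\hbar r}$ mod $\hbar^3$.

A tensor product of short Yangians is short.

\begin{lem}
\label{short-exists}
A metric Lie algebra with a short filtration has a short Yangian.
\end{lem}

{\em Proof. The Hopf algebra.} The formula
\[
\delta(x)=\Big[x(t_1)+x(t_2),\frac{\Omega}{t_1-t_2}\Big]
\]
makes $\fe[t]$ a Lie bialgebra. The cobracket has degree $-1$, commutes with $d/dt$ and raises the filtration by $2$.

By \cite{EK2} there is a quantization functor, which puts a Hopf algebra structure on $\Sym(\fe[t])[[\hbar]]$. The coefficient of $\hbar^n$ in each structure map is a universal expression in brackets and exactly $n$ cobrackets. Hence the structure maps are homogeneous, filtered and compatible with $T$. By homogeneity they preserve $Y=\Sym(\fe[t])[\hbar]$.

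By \cite{EH}, the functor attached to an even associator commutes with passage to the co-opposite, up to a universal isomorphism. This gives a ring automorphism $\theta$ of $Y$ that sends $\hbar$ to $-\hbar$, reverses the coproduct, and is the identity modulo $\hbar$. Replacing $\theta$ with $\theta\circ(\theta^2)^{-1/2}$ we may assume that $\theta^2=1$. After transporting the structure by $(1+\iota\theta)/2$ we have $\theta=\iota$.

Write $\Delta=\sum\hbar^n\Delta_n$. Parity implies that the product has no term of order $\hbar$, that $\Delta_1(x)=\delta(x)/2$ for $x\in\fe[t]$, and that $\Delta_2$ is symmetric.

{\em Equations (R2).} The classical Yang-Baxter equation for $r$ gives
\[
(\delta\ot1)r=[r_{13},r_{23}],\qquad(1\ot\delta)r=[r_{13},r_{12}].
\]
These say that $e^{\hbar r}$ satisfies (R2) modulo $\hbar^3$. Suppose that $R$ is homogeneous and filtered, and that it satisfies (R4), $(\epsilon\ot1)R=(1\ot\epsilon)R=1$, and (R2) modulo $\hbar^n$. Let $\hbar^n\eta$ and $\hbar^n\eta'$ be the leading errors in the two equations (R2).

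Coassociativity, together with the two ways of computing $(\Delta\ot\Delta)R$, shows that $(\eta,\eta')$ is a cocycle in the tensor square of the cobar complex. Changing the coefficient of $\hbar^n$ in $R$ changes this cocycle by a coboundary. Coefficientwise in $z$, its class lies in
\[
F^{2n}\big(\Lambda^2\fe[t]\ot\fe[t]\ \oplus\ \fe[t]\ot\Lambda^2\fe[t]\big).
\]
By (\ref{no-room}) the class vanishes if $n\geq4$.

For $n=3$ take $R=e^{\hbar r}$, so that $\iota R=R^{-1}$. Put
\[
E=(\Delta\ot1)R\cdot(R_{13}R_{23})^{-1}=1+\hbar^3\eta+\cdots.
\]
Then $\iota E=((\Delta^{\op}\ot1)R)^{-1}R_{23}R_{13}$, which is conjugate to $E_{213}^{-1}$. Hence $\eta=\eta_{213}$. Similarly $\eta'$ is symmetric in its last two factors. So the class vanishes again. We obtain a filtered $R\equiv e^{\hbar r}$ mod $\hbar^3$ that satisfies (R1), (R2) and (R4).

{\em Equation (R5).} The series $R_{21}(-z)^{-1}$ is another filtered solution of (R2), and it agrees with $R(z)$ modulo $\hbar^3$. If the two first differ in order $n\geq3$, then by (R2) the difference is primitive in both factors. It lies in $F^{2n}(\fe[t]^{\ot2})$, which is zero.

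{\em Equation (R3).} It suffices to take $a=x\in\fe[t]$. We omit $\tau_z$ from the notation. In order $\hbar$ the equation is $[r,\Delta_0x]=-\delta(x)$, which is the definition of $\delta$. In order $\hbar^2$ it is
\[
\Delta_2x+[r,\Delta_1x]+\tfrac12[r,[r,\Delta_0x]]=\Delta_2^{\op}x.
\]
This holds because the two middle terms cancel and $\Delta_2$ is symmetric.

Suppose that (R3) holds modulo $\hbar^n$, $n\geq3$, and let $\hbar^ne(x)$ be the leading term of $R\Delta(x)R^{-1}-\Delta^{\op}(x)$. Apply $\Delta\ot1$ and use (R2). Conjugation by $R_{23}$ contributes the error $e(x)_{23}$, and conjugation by $R_{13}$ contributes $e(x)_{13}$. So $e(x)$ is primitive in the first factor. In the same way it is primitive in the second. Its coefficients lie in $F^{2n}(\fe[t]^{\ot2})=0$. $\qed$

\subsection{ }
\label{short-lagr}
The same shortage of room takes care of Lagrangian subalgebras. They need not be related to the filtration in any way.

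\begin{lem}
\label{short-lagr-lem}
In a short Yangian of $\fe$, every Lagrangian subalgebra $\fl\subset\fe$ can be quantized.
\end{lem}

{\em Proof.} Choose a complement $\fc$ to $\fl$ such that $F^i=(F^i\cap\fl)\oplus(F^i\cap\fc)$ for all $i$. Put $U=U(\fe[t])$ and $C=\Sym(\fc[t])$. The map $C\to U/U\fl[t]$ is an isomorphism of coalgebras, and through it $\fl[t]$ acts on $C$.

We look for a map
\[
b:\fl[t]\to Y,\qquad b(x)=x+\sum_{n\geq2}\hbar^nb_n(x),\qquad b_n(x)\in C\cap\ker\epsilon,
\]
that is homogeneous, filtered and commutes with $T$. For such a map let $\cJ$ be the $\kk$-span of the elements
\[
u\cdot\sum_{\sigma\in S_j}b(x_{\sigma1})\cdots b(x_{\sigma j}),\qquad u\in C,\ j\geq1.
\]
By the Poincar\'e-Birkhoff-Witt theorem, $Y=C[\hbar]\oplus\cJ$. The projection $\pi:Y\to C[\hbar]$ is homogeneous, filtered and commutes with $T$.

Assume that $\cJ$ is a left ideal and a coideal modulo $\hbar^n$; this is true for $n=1$. Define $\alpha(x,y)\in C$ and $\gamma(x)\in C\ot C$ by the congruences modulo $\hbar^{n+1}$
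\[
\pi[b(x),b(y)]\equiv\hbar^n\alpha(x,y),\qquad(\pi\ot\pi)\Delta b(x)\equiv\hbar^n\gamma(x).
\]
Both take values in $F^{2n}$. We have
\[
\Delta b(x)\equiv b(x)\ot1+1\ot b(x)+\hbar j_x+\hbar^n\gamma(x),\qquad j_x\in\cJ\ot Y+Y\ot\cJ.
\]
By the assumption, the term $\hbar j_x$ does not contribute to either of the following computations. Applying $\pi^{\ot3}$ to the coassociativity identity for $b(x)$ gives
\begin{equation}
\label{coc1}
d\gamma(x)=0.
\end{equation}
Applying $\pi\ot\pi$ to $\Delta[b(x),b(y)]=[\Delta b(x),\Delta b(y)]$ gives
\begin{equation}
\label{coc2}
d\alpha(x,y)=x\gamma(y)-y\gamma(x)-\gamma([x,y]).
\end{equation}
Changing $b_n(x)$ by $u$ changes $\gamma(x)$ by $du$.

If $n=1$, then $\alpha=0$, as the product has no term of order $\hbar$. Also $\gamma=(\pi\ot\pi)\delta/2=0$, as $\Omega\in\fl\ot\fe+\fe\ot\fl$.

If $n=2$, then $b$ and $\pi$ commute with $\iota$ modulo $\hbar^3$. Hence $\gamma(x)$ is symmetric, and its class is zero. If $n\geq3$, its class lies in $F^{2n}(\Lambda^2\fc[t])=0$. In either case we may correct $b_n$ so that $\gamma=0$. Then $\alpha(x,y)$ is primitive by (\ref{coc2}), and so it lies in $F^{2n}\fc[t]=0$.

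The vanishing of $\alpha$ implies
\[
[b(x),b(y)]-b([x,y])\in\hbar\,Yb(\fl[t])+\hbar^{n+1}Y.
\]
The kernel of the multiplication $U\ot\fl[t]\to U$ is generated, as a left module, by the elements $x\ot y-y\ot x-1\ot[x,y]$. We have just seen that these relations lift modulo $\hbar^{n+1}$. Therefore $Y/(Yb(\fl[t])+\hbar^{n+1}Y)$ is free over $\kk/(\hbar^{n+1})$, and $C[\hbar]/(\hbar^{n+1})$ maps isomorphically onto it. It follows that $\cJ=Yb(\fl[t])$ modulo $\hbar^{n+1}$. This left ideal is a coideal modulo $\hbar^{n+1}$, because $\gamma$ vanishes on its generators. The induction is complete, and we put $M=Y/\cJ$.

It remains to check (\ref{lagr}). Since $x\cdot1_M\equiv0$ mod $\hbar^2$ for $x\in\fl[t]$, we have $r\cdot(1_M\ot1_M)\equiv0$ mod $\hbar^2$. Hence (\ref{lagr}) holds modulo $\hbar^3$. If it first fails in order $n\geq3$, then by (R2) the error is primitive in both factors. It lies in $F^{2n}(\fc[t]^{\ot2})=0$. $\qed$

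\subsection{ }
\label{drinfeld}
For a simple metric Lie algebra $\fa$, let $Y(\fa)$ be Drinfeld's Yangian over $\kk$. For a semisimple $\fs$, let $Y(\fs)$ be the tensor product over the simple ideals. We need the following known properties of $Y(\fa)$.

(D1) It is generated by elements $x$ and $J(x)$, $x\in\fa$, with
\[
TJ(x)=x,\qquad\Delta J(x)=J(x)\ot1+1\ot J(x)+\tfrac\hbar2[x\ot1,\Omega],
\]
see \cite{D1}. The defining relations show that $Y(\fa)$ is functorial with respect to isometric isomorphisms. They also show that $x\mapsto-x$, $J(x)\mapsto-J(x)$ identifies the Yangian for the negative of the form with $Y(\fa)^{\op}$, which has the opposite product and the same coproduct.

(D2) There is a unique series $R(z)=1+O(z^{-1})$ satisfying (R2) and (R3). It makes $Y(\fa)$ a Yangian in our sense, \cite{D1,GTLW}.

(D3) A choice of simple roots $\alpha_i$ gives generators $x^\pm_{i,r}$, $\xi_{i,r}$, a triangular decomposition $Y=Y^-\ot Y^0\ot Y^+$, and a Poincar\'e-Birkhoff-Witt basis, \cite{D2,GRW,Le}. Put
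\[
\xi_i(u)=1+\hbar\sum_r\xi_{i,r}u^{-r-1}=\exp\Big(\hbar\sum_rt_{i,r}u^{-r-1}\Big),\qquad\beta_i(v)=\sum_rt_{i,r}\frac{v^r}{r!}.
\]
Then $T\beta_i(v)=v\beta_i(v)$, and by \cite{GTL}
\begin{equation}
\label{borel}
[\beta_i(v),x^\pm_{j,s}]=\pm\frac{2\sinh(\hbar v(\alpha_i,\alpha_j)/2)}{\hbar v}\sum_r\frac{v^r}{r!}\,x^\pm_{j,r+s}.
\end{equation}

(D4) The algebra $Y(\fa)$ is generated by $\fa$ and the $t_{i,1}$, and by \cite{GNW}
\begin{equation}
\label{coprod}
\Delta t_{i,1}=t_{i,1}\ot1+1\ot t_{i,1}-\hbar\sum_{\mu>0}(\alpha_i,\mu)\,x^-_\mu\ot x^+_\mu,
\end{equation}
where $x^\pm_\mu$ are dual root vectors. Moreover, the Harish-Chandra projection of $\Delta\xi_i(u)$ to $Y^0\ot Y^0$ is $\xi_i(u)\ot\xi_i(u)$, \cite{Kn}.

Let $\fp=\fm\oplus\fn\subset\fs$ be parabolic, and choose simple roots adapted to it. Grade $Y=Y(\fs)$ by {\em height}: the simple roots of $\fm$ have height $0$, and the others have height $1$. Let $\cJ_\fn$ be the left ideal generated by the elements of positive height. Let $Y_\fm$ be the subalgebra generated by $Y^0$ and the $x^\pm_{j,r}$ of height $0$.

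By (D3), $Y/\cJ_\fn$ is a free right $Y_\fm$-module. It reduces modulo $\hbar$ to $U(\fs[t])/U(\fs[t])\fn[t]$, and its height $0$ component is $Y_\fm$. We obtain an algebra homomorphism from the height $0$ part of $Y$ to $Y_\fm$, and similarly for tensor powers of $Y$. Applying it to $\Delta$ and $R$ gives $\Delta_\fm$ and $R_\fm$, which make $Y_\fm$ a Yangian of $\fm$.

\begin{lem}
\label{levi}
(i) Let $Y'$ be a Yangian of $\fe$. If $\fl'\subset\fm\oplus\fe$ can be quantized in $Y_\fm\ot Y'$, then $\fn\oplus\fl'$ can be quantized in $Y(\fs)\ot Y'$.

(ii) As a Yangian, $Y_\fm$ is the tensor product of $Y(\fm')$ and the short Yangian $\Sym(\fz[t])[\hbar]$ with undeformed Hopf structure and $R=e^{\hbar r}$.
\end{lem}

{\em Proof.} (i) Given $M'$, put $M=(Y/\cJ_\fn)\ot_{Y_\fm}M'$. This is a cyclic module, free over $\kk$, with the required reduction modulo $\hbar$. Elements of positive height kill $1_M$. Consequently they kill $1_M\ot1_M$. For the same reason, $Y_\fm$ acts on this vector through $\Delta_\fm$, and $R$ acts on it as $R_\fm$. So the required properties follow from those of $M'$.

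(ii) By (D3), the $x^\pm_{j,r}$ and $\xi_{j,r}$ attached to simple roots of $\fm$ generate a copy of $Y(\fm')$. By (\ref{coprod}), $\Delta_\fm$ restricts to its usual coproduct.

The matrix of coefficients in (\ref{borel}), restricted to the simple roots of $\fm$, is invertible over $\BC[[\hbar v]]$. So for each of the remaining simple roots $\alpha_i$ there is a series
\[
\zeta_i(v)=\beta_i(v)-\sum_{\alpha_j\text{ a root of }\fm}c_{ij}(\hbar v)\beta_j(v)
\]
that commutes with $Y(\fm')$. Its coefficients generate a central subalgebra $Z\simeq\Sym(\fz[t])[\hbar]$, on which $T$ acts as $d/dt$. We have $Y_\fm=Y(\fm')\ot Z$ as algebras.

The invariants of $\fm'[t]$ in $U(\fm[t])^{\ot q}$ are $U(\fz[t])^{\ot q}$. Indeed, pass to symbols and apply $xt^N$ with $N$ larger than all the degrees that occur. The resulting terms are independent, so all partial derivatives in the directions of $\fm'[t]$ vanish. By induction on the power of $\hbar$, the centralizer of $\Delta_\fm(Y_\fm)$ in $Y_\fm\ot Y_\fm$ is $Z\ot Z$, and the center of each $Y(\fa)$ is $\kk$.

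Thus $\Delta_\fm\zeta_i-\zeta_i\ot1-1\ot\zeta_i$ has coefficients in $Z\ot Z\subset Y^0\ot Y^0$. By (D4) its Harish-Chandra projection is zero, so $\zeta_i$ is primitive. The decomposition $Y_\fm=Y(\fm')\ot Z$ is therefore one of Hopf algebras.

By (R2), $R_\fm$ is an ordered product of its projections $R^{ij}$ to pairs of tensor factors, the factors being $Z$ and the Yangians of the simple ideals of $\fm'$. If $i\neq j$, then (R3) shows that $R^{ij}$ commutes with both factors. One of them has center $\kk$, so $R^{ij}=1$. The diagonal terms for simple factors are the usual ones by (D2).

Finally, (R2), (R4) and homogeneity show that the term in $Z\ot Z$ has the form
\[
\exp\Big(\hbar K(\hbar\partial_z)\frac1{z+t_1-t_2}\Big),\qquad K(s)\in(\fz\ot\fz)[[s]],\quad K(0)=\Omega_\fz.
\]
By (R5), $K_{21}(s)=K(-s)$. View $K$ as an operator on $\fz$ by means of the form, and put $g=\sqrt K$. Then $K(s)=(g(s)\ot g(-s))\Omega_\fz$. The change of generators $g(\hbar\partial_t)$ turns $K$ into $\Omega_\fz$. $\qed$

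\subsection{ }
{\em Proof of Theorem~\ref{lagr-thm}.} Write $\fd=\fs\oplus\fe$ as in Lemma~\ref{split}. Let $Y'$ be a short Yangian of $\fe$, and put $Y=Y(\fs)\ot Y'$. This does not depend on the Lagrangian subalgebra.

Let $\fl=\fn\oplus\fl_1\oplus\fl_2$ be as in Lemma~\ref{lagr-structure}. A tensor product of quantizations is a quantization. So by Lemma~\ref{levi} it suffices to quantize $\fl_2$ in $Z\ot Y'$ and $\fl_1$ in $Y(\fm')$. The first is done by Lemma~\ref{short-lagr-lem}.

For the second, (D1) and (D2) reduce us to the diagonal in $Y(\fa)\ot Y(\fa)^{\op}$, where the $R$-matrix of the second factor is $R^{-1}$. Take $M=Y(\fa)$, with the action by left and right multiplication. Then (\ref{lagr}) reads $R\cdot R^{-1}=1$, and the other conditions are clear. $\qed$

\section{proof of theorem~\ref{main}}
\label{sec-main}

\subsection{ }
\label{braiding}
Let $\fd=\fg\oplus\fg^*$ be the double of $\fg$. By Theorem~\ref{lagr-thm}, there is a Yangian $Y$ of $\fd$ with a quantization $M$ of $\fg^*$ and a quantization $P$ of $\fg$.

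In this section a {\em module} is a graded $Y$-module, free over $\kk$, with a compatible operator $T$. Let $X(z)$ denote $X$ with $Y$ acting through $\tau_z$. Then $\tau_z:X\to X(z)$ is $Y$-linear. By (R3), so is
\[
c=\mathrm{flip}\circ R(z-w):\ X(z)\ot X'(w)\longrightarrow X'(w)\ot X(z).
\]
Modulo vectors of degree $\geq d$, the operator $R(z-w)$ is a polynomial in $(z-w)^{-1}$. All formulas below are to be read in this sense, for every $d$.

By (R2) and (R5), the maps $c$ obey the rules of a symmetry, as long as the factors being exchanged carry different variables. They are natural with respect to module maps. By (R4), they are also natural with respect to the maps $\tau_w$, provided that $R(z+w)$ is expanded in nonnegative powers of $w$.

For $X=M$ or $P$, the iterated comultiplication gives $Y$-linear maps
\[
\Delta^X_{z_1,\dots,z_n}=(\tau_{z_1}\ot\cdots\ot\tau_{z_n})\Delta^{(n)}:\ X\longrightarrow X(z_1)\ot\cdots\ot X(z_n).
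\]
They send $1_X$ to $1_X^{\ot n}$. Since $1_X$ generates $X$, condition (\ref{lagr}) says that
\begin{equation}
\label{cocomm}
c_{i,i+1}\circ\Delta^X_{\dots,z_i,z_{i+1},\dots}=\Delta^X_{\dots,z_{i+1},z_i,\dots}.
\end{equation}

Let $E$ be a tensor product of copies of $M$ and $P$. Define
\[
\Delta^E_{z_1,\dots,z_n}:E\longrightarrow E(z_1)\ot\cdots\ot E(z_n)
\]
by applying the above map to each factor and then sorting the result by variables, using $c$. Factors that carry the same variable are never exchanged. These maps have three properties.

(1) They satisfy (\ref{cocomm}).

(2) The composition $(1\ot\Delta^E_{w,0})\Delta^E_{z,0}$ is the expansion of $\Delta^E_{z,w,0}$ in the region $|z|>|w|$.

(3) They commute with the counit and with the comultiplication $X\to X\ot X$ of any one factor $X$ of $E$.

Indeed, (1) and (2) are the usual statements that a tensor product of cocommutative coalgebras in a symmetric category is cocommutative and coassociative. Their proofs use only (\ref{cocomm}), coassociativity of the factors, and the properties of $c$ listed above. For the comultiplication in (3), both compositions are equal to $\Delta^X_{z_1,z_1,\dots,z_n,z_n}$, by (\ref{cocomm}).

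\subsection{ }
\label{vertex}
Write $X_Y=\kk\ot_YX$ for the coinvariants of a module $X$. Since $\fd=\fg^*\oplus\fg$, the map
\[
Y\to M\ot P,\qquad a\mapsto a(1_M\ot1_P),
\]
is an isomorphism modulo $\hbar$, and hence an isomorphism. Therefore $(X\ot M\ot P)_Y\simeq X$ for every module $X$. In particular the graded $\kk$-modules
\[
B_q=\big(M^{\ot(q+1)}\ot P\big)_Y
\]
are free, and the counits identify $B_0$ with $\kk$. The maps $\Delta^E_{z,0}$ descend to homogeneous maps
\[
\Delta_z:B_q\longrightarrow(B_q\ot B_q)((z^{-1})).
\]

For a free graded $\kk$-module $X$, let $X^\circ$ be the space of $\kk$-linear maps $X\to\BC[[\hbar]]$ which, modulo each power of $\hbar$, vanish in all high enough degrees. It is topologically free, and $X^\circ/\hbar X^\circ$ is the graded dual of $X/\hbar X$.

\begin{lem}
The formula $a(z)b=(a\ot b)\circ\Delta_z$ makes each $B_q^\circ/\hbar^nB_q^\circ$ a vertex algebra. The vacuum is the counit, and the translation operator is the transpose of $T$.
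\end{lem}

{\em Proof.} Work modulo $\hbar^n$, and let $a$ and $b$ vanish in degrees greater than $d$. By homogeneity, the coefficient of $z^j$ in $a(z)b$ vanishes in degrees greater than $2d+j$. Thus $a(z)b$ is a Laurent series with coefficients in $B_q^\circ/\hbar^nB_q^\circ$.

The vacuum axioms follow from the counit axioms. By (R4),
\[
\Delta_zT=(T\ot1+1\ot T)\Delta_z,\qquad(T\ot1)\Delta_z=\partial_z\Delta_z,
\]
and these give translation covariance.

To prove locality, regard elements of $B_q^\circ$ as $Y$-invariant functionals on $E=M^{\ot(q+1)}\ot P$. On a product of such functionals, $c$ acts as the ordinary flip. For a third element $u$, properties (1) and (2) then show that $a(z)b(w)u$ and $b(w)a(z)u$ are the two expansions of
\[
(a\ot b\ot u)\circ\Delta^E_{z,w,0}.
\]
A term of $R(z-w)$ with a pole of order $j$ raises the total degree of the first two tensor factors by $j$. The other $R$-matrices do not lower it. So the pole at $z=w$ has order at most $2d$, whatever $u$ is. $\qed$

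\subsection{ }
\label{product}
Number the factors $M$ in $B_q$ from $0$ to $q$. The counits and the comultiplications of these factors make $B_\bullet$ a simplicial $\kk$-module. By (3), the faces and degeneracies commute with $\Delta_z$.

Define $s_{p,q}:B_{p+q}\to B_p\ot B_q$ as follows. Comultiply the factors $M_p$ and $P$ to obtain
\[
M_0\ot\cdots\ot M_p\ot\big(M_p\ot\cdots\ot M_{p+q}\ot P\big)\ot P.
\]
Project the inner block onto its coinvariants $B_q$. This projection is a module map onto a trivial module. Then pass to the coinvariants $B_p$ of the remaining factors.

Each of these steps commutes with $\Delta_z$. For the first this is (3). For the other two it follows from the naturality of $c$ and the fact that $c$ is the ordinary flip on a trivial module. Here $B_p\ot B_q$ carries the ordinary tensor product of the maps $\Delta_z$.

By coassociativity of $M$ and $P$,
\[
(s_{p,q}\ot1)\,s_{p+q,p'}=(1\ot s_{q,p'})\,s_{p,q+p'}.
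\]
Also $s_{p,q}$ commutes with those faces and degeneracies that keep the $p$-th vertex, and $s_{0,q}$ and $s_{p,0}$ are the identity.

Let us reduce modulo $\hbar$. Let $D$, $\hat G$ and $\hat G^*$ be the formal groups of $\fd$, $\fg$ and $\fg^*$. Then $M$ and $P$ become the coalgebras of distributions on the jet spaces of $D/\hat G^*$ and $D/\hat G$. Identify $D/\hat G^*$ with $\hat G$, and use $D$ to move the point of $D/\hat G$ to the origin. We find that $B_q/\hbar B_q$ consists of the distributions on
\[
J_\infty\hat G\,\backslash\,(J_\infty\hat G)^{q+1}.
\]
In the coordinate $g_0^{-1}g_1$ we have $B_1/\hbar B_1=U(\fg[t])$. The map $s_{1,1}$ becomes
\[
(g_0,g_1,g_2)\mapsto(g_0^{-1}g_1,\,g_1^{-1}g_2).
\]
This is an isomorphism, and so is the reduction of every $s_{p,q}$. Hence the maps $s_{p,q}$ are themselves isomorphisms.

Put $B=B_1$, and define a product and a unit by
\[
B\ot B\xrightarrow{\ s_{1,1}^{-1}\ }B_2\xrightarrow{\ \text{middle face}\ }B,\qquad\kk=B_0\xrightarrow{\ \text{degeneracy}\ }B.
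\]
Under the isomorphism $B_3\simeq B^{\ot3}$, both ways of multiplying three elements become the map that deletes the vertices $1$ and $2$. So the product is associative. The unit axioms follow from the simplicial identities.

Thus $B$ is a graded associative algebra that deforms $U(\fg[t])$, and $\Delta_z$ is a unital algebra homomorphism. Dually, the maps $B^\circ\to(B\ot B)^\circ$ and $B^\circ\to\BC[[\hbar]]$ are vertex algebra morphisms that satisfy the coalgebra axioms. Modulo $\hbar$ we have $R=1$, and $B^\circ$ becomes the bialgebra of functions on the formal group $J_\infty\hat G$.

\subsection{ }
\label{limit}
Let us compute the coisson bracket on $B^\circ/\hbar B^\circ$. It is determined by its values on functions $f,f'$ on $\hat G$. View these as invariant functions on $D/\hat G^*\times D/\hat G^*\times D/\hat G$, and number the three factors $0,1,2$.

In $\Delta^E_{z,0}$, the $j$-th factor at the point $0$ is moved past the $i$-th factor at the point $z$ for each $i>j$. By (R5) each such move contributes $R(z)^{-1}$. The functions $f$ and $f'$ are killed by $t\fd[t]$, so (R1) gives
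\[
\{f_\lambda f'\}=-\big(\Omega_{10}+\Omega_{20}+\Omega_{21}\big)(f\ot f')\big|_{\text{diagonal}}.
\]
Here $\Omega_{ij}$ acts on the $i$-th argument of $f$ and the $j$-th argument of $f'$.

By the invariance of $f'$, we may replace $\Omega_{20}+\Omega_{21}$ with $-\Omega_{22}$. The latter vanishes on the diagonal, because the stabilizers of points of $D/\hat G$ are Lagrangian.

It remains to evaluate $\Omega_{10}$ at a point $(g_0,g_1)=(1,g)$. Let $e_i\in\fg$ and $e^i\in\fg^*$ be dual bases. The vectors $e^i$ fix the point $g_0$, and $e_i$ acts through the argument $g_0$ as minus the right-invariant vector field $e_i^R$. Up to an overall sign, we obtain
\[
\{f_\lambda f'\}=\sum_i(e^if)\,(e_i^Rf'),
\]
where $e^i$ acts on $D/\hat G^*=\hat G$ as a dressing vector field. This is the standard expression for the Poisson-Lie bracket in terms of the dressing action, \cite{LW}. The sign can be absorbed by $\hbar\mapsto-\hbar$. So the bracket is (\ref{jet-bracket}).

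\subsection{ }
\label{global}
We have now quantized the formal group $J_\infty\hat G$, and it remains to pass to $J_\infty G$.

Let $\cK$ be the class of finite-dimensional $\fg$-modules that come from representations of $G$, algebraic ones in case (b). It contains the adjoint module, and it is closed under tensor products, subquotients and extensions. In case (a) this is obvious. In case (b), $G$ is the semidirect product of a semisimple and a unipotent group. Membership in $\cK$ then means that the semisimple part integrates and the unipotent part acts nilpotently, and both conditions can be checked on composition factors.

The degree $0$ component of $B$ is $U(\fg)$. Let $H\subset B^\circ$ consist of those $f$ with the following property: modulo each $\hbar^n$, the translates $b\mapsto f(bb')$, $b'\in B$, span a finite-dimensional space that belongs to $\cK$ as a $\fg$-module. The submodule $H$ is closed, and $\hbar f\in H$ implies $f\in H$. So $H$ is topologically free. Moreover, $H/\hbar H\subset\BC[J_\infty G]$, since the property for $n=1$ characterizes the latter.

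{\em This inclusion is an equality.} By reduction modulo $\hbar$, $B$ is a free right $U(\fg)[\hbar]$-module on a lift of a basis of $U(t\fg[t])$. For $V\in\cK$, the induced module $B\ot_{U(\fg)}V$ is therefore free over $\kk$. Its graded components are finite-dimensional and belong to $\cK$. Consider its matrix coefficients $b\mapsto\phi(bv)$, where $\phi\in(B\ot_{U(\fg)}V)^\circ$. They lie in $H$, and modulo $\hbar$ they span $\BC[J_\infty G]$.

It follows that these matrix coefficients span $H$ topologically. Modulo each $\hbar^n$, the comultiplication of a matrix coefficient is a finite sum of tensor products of matrix coefficients. Hence $H/\hbar^nH$ is a coalgebra.

{\em $H$ is a vertex subalgebra.} Work modulo $\hbar^n$. Let $a,a'\in H$, and let $V$ and $V'$ be the spans of their translates. Elements of $B\ot B$ of high degree act on $V\ot V'$ by zero. Likewise, only elements of $B$ of bounded degree give nonzero translates of $a_{(j)}a'$. Since $\Delta_z$ is a homogeneous algebra homomorphism, these translates lie in the span of the products $v_{(i)}v'$, where $v\in V$, $v'\in V'$ and $i$ runs over a finite set. So they span a finite-dimensional space.

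For $x\in\fg$, homogeneity gives
\[
\Delta_z(x)=x\ot1+1\ot x+(\text{terms with coefficients of positive degree}).
\]
The elements of positive degree form an ideal of $B\ot B$, which acts nilpotently on $V\ot V'$. Filtering by its powers, we see that the composition factors of our $\fg$-module occur among those of $V\ot V'$. So it belongs to $\cK$, and $a_{(j)}a'\in H$.

Thus each $H/\hbar^nH$ is a vertex bialgebra, and $H/\hbar H=\BC[J_\infty G]$. The coisson bracket is the required one by sect.~\ref{limit}. All the maps used are homogeneous. If the functionals that lower degree by $w$ are given weight $w$, then $\hbar$ has weight $-1$. This proves Theorem~\ref{main}. $\qed$

\begin{thebibliography}{GTLW}

\bibitem[AN]{AN} R.~Abedin, W.~Niu, Yangian for cotangent Lie algebras and spectral $R$-matrices, preprint (2024).

\bibitem[BD]{BD} A.~Beilinson, V.~Drinfeld, {\em Chiral algebras}, AMS Colloquium Publications 51, 2004.

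\bibitem[Bor]{Bor} M.~Bordemann, Nondegenerate invariant bilinear forms on nonassociative algebras, Acta Math. Univ. Comenian. 66 (1997).

\bibitem[Bou]{Bou} N.~Bourbaki, {\em Lie groups and Lie algebras}, Chapters 7--9, Springer, 2005.

\bibitem[BN]{BN} D.~Butson, S.~Nair, On the deformation theory of chiral quantizations, arXiv:2606.27341.

\bibitem[CWY]{CWY} K.~Costello, E.~Witten, M.~Yamazaki, Gauge theory and integrability, I, ICCM Notices 6 (2018).

\bibitem[De]{De} P.~Delorme, Classification des triples de Manin pour les alg\`ebres de Lie r\'eductives complexes, J. Algebra 246 (2001).

\bibitem[D1]{D1} V.~Drinfeld, Hopf algebras and the quantum Yang-Baxter equation, Soviet Math. Dokl. 32 (1985).

\bibitem[D2]{D2} V.~Drinfeld, A new realization of Yangians and quantized affine algebras, Soviet Math. Dokl. 36 (1988).

\bibitem[D3]{D3} V.~Drinfeld, Quasi-Hopf algebras, Leningrad Math. J. 1 (1990).

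\bibitem[EH]{EH} B.~Enriquez, G.~Halbout, Quantization of coboundary Lie bialgebras, Ann. of Math. 171 (2010).

\bibitem[EK1]{EK1} P.~Etingof, D.~Kazhdan, Quantization of Lie bialgebras, I, Selecta Math. 2 (1996).

\bibitem[EK2]{EK2} P.~Etingof, D.~Kazhdan, Quantization of Lie bialgebras, II, Selecta Math. 4 (1998).

\bibitem[EK3]{EK3} P.~Etingof, D.~Kazhdan, Quantization of Lie bialgebras, III, Selecta Math. 4 (1998).

\bibitem[EK5]{EK5} P.~Etingof, D.~Kazhdan, Quantization of Lie bialgebras, V, Selecta Math. 6 (2000).

\bibitem[FI]{FI} W.~Fang, N.~Ikeda, Toward shifted symplectic chiralization: deformation of Courant algebroids, arXiv:2611.06031.

\bibitem[GRZ]{GRZ} D.~Gaiotto, M.~Rap\v c\'ak, Y.~Zhou, Deformed double current algebras, matrix extended $\mathcal W_\infty$ algebras, coproducts, and intertwiners from the M2-M5 intersection, arXiv:2309.16929.

\bibitem[GTL]{GTL} S.~Gautam, V.~Toledano Laredo, Yangians and quantum loop algebras, Selecta Math. 19 (2013).

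\bibitem[GTLW]{GTLW} S.~Gautam, V.~Toledano Laredo, C.~Wendlandt, The meromorphic $R$-matrix of the Yangian, in: Progr. Math. 340, Birkh\"auser, 2021.

\bibitem[GNW]{GNW} N.~Guay, H.~Nakajima, C.~Wendlandt, Coproduct for Yangians of affine Kac-Moody algebras, Adv. Math. 338 (2018).

\bibitem[GRW]{GRW} N.~Guay, V.~Regelskis, C.~Wendlandt, Equivalences between three presentations of orthogonal and symplectic Yangians, Lett. Math. Phys. 109 (2019).

\bibitem[Kn]{Kn} H.~Knight, Spectra of tensor products of finite dimensional representations of Yangians, J. Algebra 174 (1995).

\bibitem[Le]{Le} S.~Levendorskii, On PBW bases for Yangians, Lett. Math. Phys. 27 (1993).

\bibitem[LM]{LM} A.~Linshaw, F.~Malikov, One example of a chiral Lie group, arXiv preprint (2019).

\bibitem[LW]{LW} J.-H.~Lu, A.~Weinstein, Poisson Lie groups, dressing transformations, and Bruhat decompositions, J. Differential Geom. 31 (1990).

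\bibitem[S]{S} P.~\v Severa, Quantization of Lie bialgebras revisited, Selecta Math. 22 (2016).

\bibitem[Z]{Z} K.~Zeng, Chiral extensions of cotangent Yangian, arXiv:2610.10202.

\end{thebibliography}

\end{document}
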